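\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\BBB{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\subjclass[2020]{primary: 05B35, 52B40, 13F65}

\begin{document}
\title{White's conjecture and relaxations of stressed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Micha{\l}ek and Weigert showed that adding or removing one basis of a matroid does not affect the strong version of White's conjecture. We prove that the ordered, the strong and the weak version are all invariant under the relaxation of an arbitrary stressed subset. In fact, the toric ideal modulo the symmetric exchange binomials does not change. For the weak version the invariance is new even for one basis.
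\end{abstract}
\maketitle

\section{Introduction}

Matroids axiomatize the way in which bases of a vector space, or spanning trees of a graph, can trade elements. We write $B-e+f$ for $(B\setminus\{e\})\cup\{f\}$. A \emph{matroid} $M$ of rank $r$ on a finite set $E$ is given by a nonempty family $\BBB(M)$ of $r$-element subsets, its \emph{bases}, with the symmetric exchange property: for $A,B\in\BBB(M)$ and $e\in A\setminus B$ there is $f\in B\setminus A$ such that $A-e+f$ and $B-f+e$ are bases. Our general reference is \cite{Oxley}.

White \cite{White} asked how far one can get by repeating such exchanges. A \emph{symmetric exchange} in an ordered tuple of bases replaces two entries $A,B$ by $A-e+f$ and $B-f+e$ as above. Two tuples are \emph{equivalent} if they are joined by a sequence of symmetric exchanges. They are \emph{compatible} if they have the same length and the same union as a multiset. For a field $k$ put $R_M=k[y_B]_{B\in\BBB(M)}$. The \emph{toric ideal} $I_M$ is the kernel of
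\[
R_M\longrightarrow k[x_e]_{e\in E},\qquad y_B\longmapsto \prod_{e\in B}x_e .
\]
Let $J_M\subseteq I_M$ be the ideal generated by the binomials $y_Ay_B-y_{A-e+f}\,y_{B-f+e}$ of symmetric exchanges, and let $D_M=I_M/J_M$. White's conjecture comes in three versions, each implying the next.
\begin{itemize}
\item The \emph{ordered} version: compatible tuples are equivalent.
\item The \emph{strong} version: $D_M=0$.
\item The \emph{weak} version: $I_M$ is generated by quadrics.
\end{itemize}

The strong version is known, among others, for graphic \cite{Blasiak}, sparse paving \cite{Bonin}, strongly base orderable \cite{LM}, paving \cite{YY}, split \cite{BZ,Ercan} and regular \cite{Ercan} matroids. However, Larson \cite{Larson} found a binary matroid of rank nine with $D_M\neq0$. The weak version is open.

Our starting point is the theorem of Han, Micha{\l}ek and Weigert \cite[Theorem 1.2]{HMW}: if the sets of bases of two matroids differ by one element, then the strong version holds for both or for neither. It has been extended in two directions. Yu and Yuen \cite[Theorem 1.7]{YY} consider the relaxation of a stressed hyperplane. They show that the ordered version passes to the relaxation. They obtain the converse under an additional hypothesis $(*)$ on exchange sequences of length two, which they verify for paving matroids. Ercan \cite[Theorem 3.1]{Ercan} shows that a change of one basis preserves the equivalence classes of tuples and the module $D_M$. For the weak version he gives a criterion, in degree three, for such a change to preserve the quotient of $I_M$ by the ideal of its quadrics \cite[Theorem 20.3]{Ercan}.

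We remove both conditions and treat a larger class of modifications, introduced by Ferroni and Schr\"oter \cite{FS}.

\begin{defi}
A subset $F$ of the ground set of a rank $r$ matroid $N$ is \emph{stressed} if $N|F$ and $N/F$ are uniform. Equivalently, every $r$-element set $B$ with $|B\cap F|=\rk F$ is a basis. The \emph{relaxation} of $N$ at $F$ is the matroid whose bases are those of $N$ together with all $r$-element sets $B$ such that $|B\cap F|>\rk F$.
\end{defi}

We prove the following.

\begin{thm}\label{thm:main}
Let $M$ be the relaxation of a matroid $N$ at a stressed subset.
\begin{enumerate}
\item Two tuples of bases of $N$ are equivalent in $M$ if and only if they are equivalent in $N$.
\item The inclusion $R_N\subseteq R_M$ induces an isomorphism $D_N\cong D_M$, and $y_BD_M=0$ for every $B\in\BBB(M)\setminus\BBB(N)$.
\item Each of the three versions of White's conjecture holds for $M$ if and only if it holds for $N$. Moreover, $I_M$ and $I_N$ have the same number of minimal generators in every degree $d\geq3$.
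\end{enumerate}
\end{thm}

By (1), hypothesis $(*)$ is always satisfied. The case where $F$ is a circuit-hyperplane gives the theorem of \cite{HMW} together with its analogue for the weak version (Corollary \ref{cor:one}). We also deduce that $D_M$ decomposes as a direct sum along every hyperplane on which the base polytope of $M$ agrees with the hypersimplex (Corollary \ref{cor:split}).

One half of Theorem \ref{thm:main} holds much more generally. Following \cite{FV}, we call a basis $B$ \emph{free} if $B-p+q$ is a basis for all $p\in B$ and $q\notin B$.

\begin{thm}\label{thm:free}
Let $M$ be a matroid.
\begin{enumerate}
\item If $B$ is a free basis of $M$, then $y_BI_M\subseteq J_M$.
\item Let $N$ be a matroid with $\BBB(N)\subseteq\BBB(M)$, such that all other bases of $M$ are free in $M$. Then $I_M=I_N+J_M$, and each version of White's conjecture for $N$ implies the same version for $M$.
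\end{enumerate}
\end{thm}

Part (1) should be compared with the theorem of Laso\'n and Micha{\l}ek \cite{LM}, by which some power of each variable multiplies $I_M$ into $J_M$. It is what gives us access to the weak version.

As in \cite{HMW}, there is a geometric interpretation. In Theorem \ref{thm:main} we have $I_N=I_M\cap R_N$. Hence $V(I_N)$ is obtained by projecting $V(I_M)$ from the span of the coordinate points of the new bases, all of which lie on $V(I_M)$. The theorem says that this inner projection, whose center may have arbitrarily large dimension, does not change the number of minimal equations in any degree above two.

\section{Main Results}

For a basis $B$ and $e\notin B$, let $C_{B,e}$ be the unique circuit in $B+e$. Thus, for $f\in B$, the set $B-f+e$ is a basis exactly when $f\in C_{B,e}$. When we display exchanges in a tuple, we omit the entries that do not change.

\begin{rem}\label{rem:basic}
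For a tuple $T$ let $y_T$ be the product of the corresponding variables. As a vector space, $I_M$ is spanned by the binomials $y_T-y_{T'}$ with $T,T'$ compatible. The quotient $R_M/J_M$ has a basis indexed by the classes of tuples under symmetric exchanges and reorderings.

Replacing every entry of a tuple by its complement turns symmetric exchanges in $M$ into symmetric exchanges in $M^*$, and free bases into free bases. We refer to this as \emph{duality}.
\end{rem}

Fix $F\subseteq E$ and an integer $a$, and put $G=E\setminus F$ and $c=r-a$. The \emph{level} of an $r$-element set $B$ is $\ell(B)=|B\cap F|-a$. We call a matroid \emph{full at $(F,a)$} if sets of level zero exist and all of them are bases. So $F$ is stressed of rank $a$ exactly when the matroid is full at $(F,a)$ and has no basis of positive level. The next lemma slightly extends \cite[Theorem 3.12]{FS}.

\begin{lemma}\label{lem:glue}
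Let $M$ and $M'$ be full at $(F,a)$. The bases of $M$ of level at most zero and the bases of $M'$ of level at least zero together form the set of bases of a matroid.
\end{lemma}
\begin{proof}
By \cite[Section 4]{GGMS}, a family of $r$-element sets is the set of bases of a matroid if and only if every edge of the convex hull of their indicator vectors is parallel to a difference of two unit vectors. Let $H$ be the hyperplane $\ell=0$ and let $S$ be its intersection with the hypersimplex. The level changes by at most one along an edge of a base polytope, so cutting by $H$ creates no new vertices. In particular $S$ is the base polytope of $U_{a,F}\oplus U_{c,G}$, and the base polytopes of $M$ and $M'$ both meet $H$ in $S$.

Let $\Pi^-$ be the part $\ell\leq0$ of the first polytope and $\Pi^+$ the part $\ell\geq0$ of the second. A segment from $\Pi^-$ to $\Pi^+$ meets $S$, so $\Pi^-\cup\Pi^+$ is convex. It is thus the convex hull of the given sets. No edge of it has endpoints strictly on opposite sides of $H$, since such an edge would contain a vertex of $S$ in its interior. Hence every edge is an edge of $\Pi^-$ or $\Pi^+$, and so an edge of $S$ or of one of the two base polytopes.
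\end{proof}

Taking $M'$ uniform gives the relaxation. Taking $M'=U_{a,F}\oplus U_{c,G}$ shows that the bases of $M$ of level at most zero form a matroid $M^-$. Likewise, those of level at least zero form a matroid $M^+$.

We first prove Theorem \ref{thm:free}. The idea is that a free basis can store one element while a vacancy travels through the other bases, as along an augmenting path for matroid partition. For tuples $T=(B_1,\dots,B_n)$ and $T'=(B'_1,\dots,B'_n)$ put $d(T,T')=\sum_i|B_i\setminus B'_i|$.

\begin{lemma}\label{lem:descent}
Let $T\neq T'$ be compatible tuples of bases of $M$, and assume that $B_1$ is free. Then $T$ is equivalent to a tuple $T''$ with $d(T'',T')<d(T,T')$. If $B_1=B'_1$, then $T''$ may be chosen with first entry $B_1$.
\end{lemma}
\begin{proof}
We begin by choosing $i\geq2$ and $e\in B_i\setminus B'_i$ with $e\notin B_1$. If $B_1\neq B_1'$, take $e\in B'_1\setminus B_1$. Compatibility then provides $i$. If $B_1=B'_1$, take any element $e$ in which some $B_i$ and $B'_i$ differ. By duality, which preserves $d$, we may assume $e\notin B_1$, and again compatibility provides $i$.

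Put $Z=B_1+e$. All $r$-element subsets of $Z$ are bases. A \emph{draft} is a tuple $(Z,A_2,\dots,A_n)$ with the same multiset union as $T$, in which one entry $A_i$, called \emph{vacant}, is independent of size $r-1$, and all other $A_j$ are bases. As $Z$ is spanning, there is $p\in Z$ such that $A_i+p$ is a basis. Moving $p$ from $Z$ to $A_i$ gives a tuple of bases, which we call a \emph{completion}. Two distinct completions of a draft differ by one symmetric exchange. The tuple $T$ is a completion of the draft obtained by moving $e$ from $B_i$ to $B_1$.

Claim: let $A_i$ be vacant and let $f\in A_j$, $j\neq i$, be such that $A_i+f$ is a basis. Moving $f$ from $A_j$ to $A_i$ gives a draft whose completions are equivalent to those of the original one.

If $f\in Z$, then $(Z-f,A_i+f,A_j)$ is a completion of both drafts. Otherwise take a completion $(Z-p,A_i+p,A_j)$. The symmetric exchange property, applied to $f\in A_j\setminus(Z-p)$, gives $z\in Z-p$ for which the first of the following steps is a symmetric exchange:
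\[
(Z-p,\,A_i+p,\,A_j)\to(Z-p-z+f,\,A_i+p,\,A_j-f+z)\to(Z-z,\,A_i+f,\,A_j-f+z).
\]
The second step exchanges $f$ and $p$, and it ends in a completion of the new draft. This proves the claim.

For a draft put $\delta=|Z\setminus B'_1|+\sum_{j\geq2}|A_j\setminus B'_j|$. Initially $\delta\leq d(T,T')$. If $A_i$ is vacant, choose $f\in B'_i\setminus A_i$ such that $A_i+f$ is a basis. By compatibility, either $f\in A_j\setminus B'_j$ for some $j\geq 2$, or $f\in Z\setminus B'_1$. In the first case we apply the claim, which lowers $\delta$ by one, and repeat. So eventually the second case occurs. The completion $T''$ that moves $f$ then satisfies $d(T'',T')=\delta-1$. If $B_1=B'_1$, then $f=e$, and the first entry of $T''$ is $B_1$.
\end{proof}

In particular, uniform matroids satisfy the ordered version, since all their bases are free.

\begin{proof}[Proof of Theorem \ref{thm:free}]
By repeated use of Lemma \ref{lem:descent}, compatible tuples with the same free first entry are equivalent. This gives (1).

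For (2), consider a class of mutually compatible tuples of bases of $M$. A tuple in it that is not a tuple of bases of $N$ has a free entry. By Lemma \ref{lem:descent} it can be moved closer to any other tuple of the class. So if the class contains a tuple of bases of $N$, then each of its members is equivalent to some tuple of bases of $N$. If it contains none, then all its members are equivalent. Hence the ordered version passes from $N$ to $M$, and by Remark \ref{rem:basic} we have $I_M=I_N+J_M$. This equality gives the other two implications.
\end{proof}

We turn to Theorem \ref{thm:main}(1). Until the end of the proof of Theorem \ref{thm:step}, the set $F$ is stressed of rank $a$ in $N$, and bases, circuits and closures are those of $N$ unless stated otherwise. Since all sets of level zero are bases, we have:
\begin{equation}\label{eq:star}
\begin{aligned}
&\text{if $|A\cap F|\leq a$ and $|A\cap G|\leq c$, then $A$ is independent;}\\
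&\text{if $|A\cap F|\geq a$ and $|A\cap G|\geq c$, then $A$ is spanning.}
\end{aligned}
\end{equation}
The setting is self-dual. Indeed, $G$ is stressed in $N^*$, and the level of $E\setminus B$ with respect to $G$ equals $\ell(B)$. Thus duality interchanges $F$ and $G$ and preserves levels.

\begin{lemma}\label{lem:count}
Let $Y$ be a basis of level $-j$.
\begin{enumerate}
\item For $z\in Y$, the number of $p\in F\setminus Y$ such that $Y-z+p$ is not a basis is at most $j$ if $z\in F$, and at most $j-1$ if $z\in G$ and $j\geq1$.
\item For $z\notin Y$, the number of $q\in Y\cap G$ such that $Y-q+z$ is not a basis is at most $j$ if $z\in G$, and at most $j-1$ if $z\in F$ and $j\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases of (1) the hyperplane $\cl(Y-z)$ has at least $c$ elements in $G$. By \eqref{eq:star} it has at most $a-1$ elements in $F$. Of these, $a-j-1$ belong to $Y$ if $z\in F$, and $a-j$ belong to $Y$ if $z\in G$. Part (2) is dual.
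\end{proof}

For a set $X$ of level one and a basis $Y$ of level $-j$ put
\[
P(X,Y)=(X\setminus Y)\cap F,\qquad Q(X,Y)=(Y\setminus X)\cap G .
\]
Both sets have at least $j+1$ elements. For $j\geq1$, let $\Omega(X,Y)$ be the bipartite graph on these two sets in which $(p,q)$ is an edge if $Y+p-q$ is a basis. The set $X-p+q$ has level zero, so it is always a basis.

\begin{lemma}\label{lem:omega}
The graph $\Omega(X,Y)$ is connected, and all its vertices have degree at least two.
\end{lemma}
\begin{proof}
The bound on degrees follows from Lemma \ref{lem:count}. Write $P=P(X,Y)$ and $Q=Q(X,Y)$. Suppose that the graph is a disjoint union of two nonempty graphs, on $P_1\cup Q_1$ and $P_2\cup Q_2$. Then $P_1$ and $P_2$ are nonempty.

Take any $j$-element sets $P_0\subset P$ and $Q_0\subset Q$. The set $(Y\cup P_0)\setminus Q_0$ has level zero, so it is a basis. As $P_1\subseteq\cl(Y\setminus Q_2)$, counting the elements of this basis in $\cl(Y\setminus Q_2)$ gives $|P_0\cap P_1|\leq|Q_0\cap Q_1|$. In the same way $|P_0\cap P_2|\leq|Q_0\cap Q_2|$, so both are equalities. Hence $|P_0\cap P_1|$ does not depend on $P_0$. This is impossible, because $1\leq j<|P|$.
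\end{proof}

We will relax one level at a time. Let $N_1$ be the matroid whose bases are those of $N$ and all sets of level one. It exists by Lemma \ref{lem:glue}, applied to the relaxation and the pair $(F,a+1)$. (If there are no sets of level one, there is nothing to prove.) As in \cite{HMW,YY,Ercan}, the plan is to reroute a sequence of exchanges in $N_1$ around its highest points. The main new difficulty is Lemma \ref{lem:three}.

Fix a tuple of bases of $N$. From now on, a \emph{tuple} is a tuple of bases of $N_1$ compatible with it. Its \emph{height} is the number of its entries of level one. Fix $m\geq1$, and let $\Gamma$ be the graph whose vertices are the tuples of height less than $m$ and whose edges are the symmetric exchanges in $N_1$ between them.

Let $T$ have height $m$, with an entry $X$ of level one in position $s$. The levels of the entries of $T$ have nonpositive sum, so there is an entry $Y$ of negative level, say in position $t$. Each edge $(p,q)$ of $\Omega(X,Y)$ gives a symmetric exchange
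\[
(X,Y)\to(X-p+q,\,Y+p-q).
\]
The resulting tuple has height $m-1$, and we call it a \emph{reduction of $T$ at $(s,t)$}. We call an exchange \emph{straight} if the two exchanged elements both lie in $F$ or both lie in $G$. Straight exchanges preserve the levels of all entries.

\begin{lemma}\label{lem:two}
All reductions of $T$ at $(s,t)$ lie in one connected component $\rho_{s,t}(T)$ of $\Gamma$. This component does not change if we apply to $T$ a straight exchange that involves position $s$, or one that involves neither $s$ nor $t$.
\end{lemma}
\begin{proof}
The reductions given by edges $(p,q)$ and $(p,\tilde q)$ differ by the exchange of $q$ and $\tilde q$. The same holds for two edges with a common $q$. So the first statement follows from Lemma \ref{lem:omega}.

An exchange that involves neither $s$ nor $t$ commutes with every reduction at $(s,t)$. It remains to consider a straight exchange that replaces $X$ by $X-e+z$. By duality we may assume $e,z\in F$.
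\begin{itemize}
\item \underline{Case 1: the other position is $t$.} Then $e\in P(X,Y)$. Choose an edge $(e,q)$ of $\Omega(X,Y)$. The pair $(X-e+q,\,Y+e-q)$ is a reduction of $(X,Y)$. It is also the reduction of $(X-e+z,\,Y+e-z)$ given by $(z,q)$.
\item \underline{Case 2: the other position is not $t$.} Choose an edge $(p,q)$ of $\Omega(X,Y)$ with $p\neq e$. It is also an edge of $\Omega(X-e+z,Y)$, and the two corresponding reductions differ by the exchange of $e$ and $z$.\qedhere
\end{itemize}
\end{proof}

Next we show that $\rho_{s,t}(T)$ depends on neither $t$ nor $s$. The three exchanges at the end of the following proof appear in \cite[Lemma 2.11]{HMW}. The first two steps show that a counterexample would have to be in the situation treated there.

\begin{lemma}\label{lem:three}
If $T$ has entries of negative level in positions $t$ and $t'$, then $\rho_{s,t}(T)=\rho_{s,t'}(T)$.
\end{lemma}
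\begin{proof}
Call $T$ \emph{bad} if the two components differ. By Lemma \ref{lem:two}, a straight exchange involving position $s$ takes a bad tuple to a bad tuple. Let $T$ be bad, with entries $X,Y,Y'$ in positions $s,t,t'$, and let $-j$ be the level of $Y$. We write $P,Q,\Omega$ for the sets and the graph of $(X,Y)$, and $P',Q',\Omega'$ for those of $(X,Y')$.

\underline{Step 1.} For all edges $(p,q)$ of $\Omega$ and $(p',q')$ of $\Omega'$ with $p\neq p'$ we have
\begin{equation}\label{eq:nocross}
q'\in\cl(X-p-p'+q).
\end{equation}
Otherwise $q\neq q'$, and $X-p-p'+q+q'$ is a basis. Then
\[
(X-p-p'+q+q',\;Y+p-q,\;Y'+p'-q')
\]
is adjacent in $\Gamma$ to the reductions given by $(p,q)$ and by $(p',q')$, so $T$ is not bad.

\underline{Step 2.} We show that $Y\cap F\subseteq X$.

Put $X_G=X\cap G$, a set of $c-1$ elements. By \eqref{eq:star}, the set $(Y'\cap F)\cup X_G\cup\{q\}$ is independent for every $q\in Q$. We say that $S\subseteq Y'\cap F$ \emph{supports} a nonempty set $Q_1\subseteq Q$ if $Q_1$ has rank one in $N/(S\cup X_G)$. Equivalently, $Q_1\subseteq\cl(S\cup X_G\cup\{q\})$ for one, and then for every, $q\in Q_1$. By the independence just noted, the subsets of $Y'\cap F$ that support $Q_1$ are closed under intersection. They are also closed under enlargement.

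Let $K=X\cap Y'\cap F$. For $p\in P$ let $Q_p$ be the set of neighbours of $p$ in $\Omega$. We claim that $K\setminus\{p\}$ supports $Q_p$. Let $q,\tilde q\in Q_p$ be distinct, and put $W=X-p+q$. Take any $p'\in P'\setminus\{p\}$ and a neighbour $q'$ of $p'$ in $\Omega'$. The three sets
\[
X-p-p'+q,\qquad X-p-p'+\tilde q,\qquad X-p-p'+q'
\]
are independent of size $r-1$. By \eqref{eq:nocross} the first two span $q'$, so all three have the same closure. Hence $p'\notin C_{W,\tilde q}$. It follows that $\tilde q$ is spanned by $W\setminus P'=(K\setminus\{p\})\cup X_G\cup\{q\}$, which proves the claim.

As $\Omega$ is connected, $K$ supports $Q$. Let $S$ be the smallest subset of $Y'\cap F$ that supports $Q$. Its definition involves only $Y'$, $X_G$ and $Q$, and we have just seen that
\begin{equation}\label{eq:SinX}
S\subseteq X .
\end{equation}

For $p\in P$, the set $S\setminus\{p\}=S\cap(K\setminus\{p\})$ supports $Q_p$. The circuit $C_{Y,p}$ is contained in $(Y\cap F)\cup X_G\cup Q_p\cup\{p\}$. So, for $q\in Q_p$, the element $p$ is spanned by
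\[
(Y\cap F)\cup(S\setminus\{p\})\cup X_G\cup\{q\},
\]
and does not belong to this set. Adding $p$ gives a dependent set with exactly $c$ elements in $G$. By \eqref{eq:star} it has more than $a$ elements in $F$, that is, $|(S\cup\{p\})\setminus Y|\geq j+1$. Since $j\geq 1$, the set $S\setminus Y$ is nonempty. By \eqref{eq:SinX} it is contained in $P$, so we may choose $p$ in it. We obtain
\[
|S\setminus Y|\geq j+1 .
\]

Now suppose that $z\in(Y\cap F)\setminus X$. By Lemma \ref{lem:count}(1) there is $p\in S\setminus Y$ such that $Y-z+p$ is a basis. The straight exchange of $p$ and $z$ between $X$ and $Y$ yields a bad tuple with the same $Y'$, $X_G$ and $Q$, hence with the same $S$. For this tuple \eqref{eq:SinX} reads $S\subseteq X-p+z$, contradicting $p\in S$.

\underline{Step 3.} Step 2 applies to every bad tuple. So by symmetry $Y'\cap F\subseteq X$, and by duality $X\cap G\subseteq Y$. Using Lemma \ref{lem:omega}, choose edges $(p,q)$ of $\Omega$ and $(p',q')$ of $\Omega'$ with $p\neq p'$ and $q\neq q'$. Put $W=X-p+q$ and $W'=X-p'+q'$.

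By the symmetric exchange property there is $z\in Y'\setminus W$ such that $W-p'+z$ and $Y'-z+p'$ are bases. If $z\in G$, then $(p',z)$ is an edge of $\Omega'$ that violates \eqref{eq:nocross} together with $(p,q)$. So $z\in Y'\cap F\subseteq X$, which forces $z=p$. Thus $Y'-p+p'$ is a basis.

Likewise there is $z\in W'\setminus Y$ such that $W'-z+q$ and $Y-q+z$ are bases. If $z\in F$, then $(z,q)$ is an edge of $\Omega$ that violates \eqref{eq:nocross} together with $(p',q')$. So $z\in G$, and $X\cap G\subseteq Y$ forces $z=q'$. Thus $Y-q+q'$ is a basis.

We obtain the following path in $\Gamma$:
\begin{align*}
(X-p+q,\;Y+p-q,\;Y')&\to(X-p'+q,\;Y+p-q,\;Y'-p+p')\\
&\to(X-p'+q,\;Y-q+q',\;Y'+p'-q')\\
&\to(X-p'+q',\;Y,\;Y'+p'-q').
\end{align*}
It joins a reduction at $(s,t)$ to a reduction at $(s,t')$, so $T$ is not bad.
\end{proof}

\begin{lemma}\label{lem:swap}
The component $\rho(T)=\rho_{s,t}(T)$ is independent of $s$ and $t$. It is not changed by an exchange between an entry of level one and an entry of level zero or one, provided that the result is a tuple of height $m$.
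\end{lemma}
\begin{proof}
Let $(A,B)$ and $(A',B')$ be compatible pairs of sets of levels zero or one. If $\ell(A)=\ell(A')$, they are joined by straight exchanges. Indeed, we may repeatedly exchange an element of $A\setminus A'$ with an element of $A'\setminus A$ on the same side of the partition $E=F\cup G$. If $\ell(A)\neq\ell(A')$, then $A$ and $B$ have different levels, and one exchange that is not straight interchanges their levels. So in either case the two pairs are joined by exchanges that keep the number of entries of level one constant.

Let $T$ have an entry $X$ of level one in position $s$ and an entry $X'$ of level zero or one in position $s'\neq s$. Let $T^\sigma$ be obtained by transposing these entries. An edge $(p,q)$ of $\Omega(X,Y)$ gives reductions of $T$ and $T^\sigma$ that differ only in the order of $X-p+q$ and $X'$. By the first paragraph,
\begin{equation}\label{eq:swap}
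\rho_{s,t}(T)=\rho_{s',t}(T^\sigma).
\end{equation}
If $X'$ has level one, then $T^\sigma$ is obtained from $T$ by straight exchanges involving $s'$. Lemma \ref{lem:two} and \eqref{eq:swap} give $\rho_{s,t}(T)=\rho_{s',t}(T)$. Together with Lemma \ref{lem:three} this proves the first statement.

For straight exchanges the second statement follows from Lemma \ref{lem:two}. For any other exchange between $X$ and $X'$, the set $X'$ has level zero and the two levels get interchanged. The resulting tuple is then joined to $T^\sigma$ by straight exchanges involving $s'$, and we conclude by Lemma \ref{lem:two} and \eqref{eq:swap}.
\end{proof}

For a tuple $T$ of height less than $m$, let $\rho(T)$ be its own component in $\Gamma$. The last lemma of the argument extends \cite[Lemma 2.10]{HMW}.

\begin{lemma}\label{lem:edges}
If two tuples of height at most $m$ differ by a symmetric exchange, then $\rho$ takes the same value on them.
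\end{lemma}
\begin{proof}
This is clear if both heights are less than $m$. An exchange lowers the height exactly when it moves an element of $F$ from an entry of level one to an entry of negative level, in return for an element of $G$. It is then a reduction, and the statement holds by the definition of $\rho$. So assume that both tuples have height $m$. If the exchange involves an entry of level one, then either it is straight or the other entry has level zero. These cases are covered by Lemmas \ref{lem:two} and \ref{lem:swap}.

What remains is an exchange
\[
(Y,Y')\to(Y-e+f,\;Y'-f+e)
\]
in which all four sets are bases of $N$. If $Y$ and $Y'$ both have level zero, the exchange is straight and Lemma \ref{lem:two} applies. Otherwise we may name the two entries so that $Y$ has negative level, and so that either the exchange is straight, or $e\in G$ and $f\in F$.

Let $X$ be an entry of level one, in position $s$. We write the exchange as a composition of exchanges that all involve position $s$. Throughout, the entry in position $s$ has level zero or one and the other two entries are bases of $N$. Each step is therefore of a kind already treated. By Lemma \ref{lem:count}(1) we can fix $p\in P(X,Y)$ such that $Y-e+p$ is a basis.
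\begin{itemize}
\item \underline{Case 1: $e,f\notin X$.} We use
\begin{align*}
(X,Y,Y')&\to(X-p+e,\;Y-e+p,\;Y')\\
&\to(X-p+f,\;Y-e+p,\;Y'-f+e)\to(X,\;Y-e+f,\;Y'-f+e).
\end{align*}
\item \underline{Case 2: $e,f\in X$.} This is dual to Case 1, which only used that $Y$ has negative level.
\item \underline{Case 3: $e\notin X$, $f\in X$.} The set $X-f+e$ has level zero or one, and we use
\[
(X,Y,Y')\to(X-f+e,\;Y-e+f,\;Y')\to(X,\;Y-e+f,\;Y'-f+e).
\]
\item \underline{Case 4: $e\in X$, $f\notin X$.} If the exchange is straight, we use
\[
(X,Y,Y')\to(X-e+f,\;Y,\;Y'-f+e)\to(X,\;Y-e+f,\;Y'-f+e).
\]
Otherwise $e\in G$ and $f\in F$. By Lemma \ref{lem:count}(2) there is $q\in Q(X,Y')$ such that $Y'-q+e$ is a basis, and we use
\begin{align*}
(X,Y,Y')&\to(X-e+q,\;Y,\;Y'-q+e)\\
&\to(X-p+q,\;Y-e+p,\;Y'-q+e)\\
&\to(X-p+f,\;Y-e+p,\;Y'-f+e)\to(X,\;Y-e+f,\;Y'-f+e).
\end{align*}
\end{itemize}
This covers all cases.
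\end{proof}

Putting the lemmas together, we can remove one level.

\begin{thm}\label{thm:step}
Two tuples of bases of $N$ that are equivalent in $N_1$ are equivalent in $N$.
\end{thm}
\begin{proof}
Join them by a sequence of symmetric exchanges in $N_1$ whose maximal height $m$ is as small as possible. If $m\geq1$, then $\rho$ is constant along the sequence by Lemma \ref{lem:edges}. So the two ends lie in the same component of $\Gamma$, contradicting the choice of $m$. Hence $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_i$ be the matroid formed by the bases of $M$ of level at most $i$. Then $N_0=N$, and $N_i=M$ for large $i$. As long as sets of level $i$ exist, $F$ is stressed of rank $a+i$ in $N_i$. So (1) follows by applying Theorem \ref{thm:step} to each pair $N_i,N_{i+1}$, starting from the top.

By (1) and Remark \ref{rem:basic} we have $J_M\cap R_N=J_N$, so $D_N\to D_M$ is injective. Every basis of $M$ of positive level is free, because one exchange lowers the level by at most one. Theorem \ref{thm:free} now gives the surjectivity and the equalities $y_BD_M=0$. This proves (2).

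The ordered version passes from $M$ to $N$ by (1), and from $N$ to $M$ by Theorem \ref{thm:free}. The statement on the strong version is immediate from (2). As $J_M$ is generated by quadrics, the ideal $I_M$ and the $R_M$-module $D_M$ have the same number of minimal generators in each degree $d\geq3$. The same holds for $N$. By (2), the minimal generators of $D_M$ over $R_M$ are those of $D_N$ over $R_N$. This proves the last assertion, and with it the statement on the weak version.
\end{proof}

Our first application is to the setting of \cite{HMW}.

\begin{cor}\label{cor:one}
Let $M$ and $N$ be matroids with $\BBB(N)=\BBB(M)\setminus\{B\}$. Then $I_M$ is generated by quadrics if and only if $I_N$ is.
\end{cor}
\begin{proof}
Loops and coloops of $M$ may be removed from both matroids without changing the ideals. By \cite[Lemma 2.7]{HMW} the basis $B$ is then free. Thus $B$ is a stressed subset of $N$ of rank $r-1$, and $M$ is the relaxation of $N$ at $B$.
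\end{proof}

More generally, it is enough to prove any one of the three versions for matroids that admit no nontrivial relaxation at a stressed subset. Next we allow arbitrary matroids on both sides of the level zero.

\begin{cor}\label{cor:split}
Let $M$ be full at $(F,a)$. Then $D_M\cong D_{M^-}\oplus D_{M^+}$. Each version of White's conjecture holds for $M$ if and only if it holds for both $M^-$ and $M^+$.
\end{cor}
\begin{proof}
The set $F$ is stressed in $M^-$, and $G$ is stressed in $M^+$. Let $\widehat M^-$ and $\widehat M^+$ be the corresponding relaxations. Every basis of $M$ is a basis of both. So by Theorem \ref{thm:main}(1), tuples of bases of $M^\pm$ that are equivalent in $M$ are equivalent in $M^\pm$.

Let $X$ and $Y$ be bases of $M$ of levels $i>0$ and $-j<0$. The sets $P=(X\setminus Y)\cap F$ and $Q=(Y\setminus X)\cap G$ have at least $i+j$ elements each. By Lemma \ref{lem:count}(2), applied to $M^-$ and to $M^+$, at most
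\[
|P|(j-1)+|Q|(i-1)<|P||Q|
\]
pairs $(p,q)\in P\times Q$ fail to give a symmetric exchange. Hence every tuple is equivalent to a tuple of bases of $M^-$ or of $M^+$, according to the sign of the sum of its levels. If this sum is zero, we reach tuples of bases of $U_{a,F}\oplus U_{c,G}$, for which the ordered version holds. This proves the decomposition of $D_M$ as a graded vector space, and the statements on the ordered and the strong version.

For the weak version it suffices to show that $y_XD_{M^-}=0$ in $D_M$ whenever $\ell(X)>0$. By symmetry the same then holds for $D_{M^+}$ and bases of negative level, so the minimal generators of $D_M$ are those of the two summands. Let $g\in I_{M^-}$ be a binomial. We have $y_Xg\in J_{\widehat M^-}$ by Theorem \ref{thm:free}(1). We also have $g\in J_{\widehat M^+}$. Indeed, for level sum zero this was noted above, and for negative level sum every compatible tuple has an entry that is free in $\widehat M^+$, so Lemma \ref{lem:descent} applies. Modulo $J_M$, the binomial $y_Xg$ is congruent to an element of $I_{M^-}$ or of $I_{M^+}$. This element lies in both $J_{\widehat M^-}$ and $J_{\widehat M^+}$. By Theorem \ref{thm:main}(2) it lies in $J_{M^-}$ or $J_{M^+}$, respectively, and hence in $J_M$.
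\end{proof}

Han, Micha{\l}ek and Weigert used their theorem to reprove Bonin's result on sparse paving matroids. In the same way we recover a recent result of Ercan \cite{Ercan} and of Bai and Zhang \cite{BZ}. Recall from \cite{BKSYY} that the bases of an \emph{elementary split} matroid are the $r$-element sets $B$ with $|B\cap H_i|\leq r_i$ for all $i$, where $|H_i\cap H_j|\leq r_i+r_j-r$ for $i\neq j$. All paving matroids and all connected split matroids are of this form.

\begin{cor}
Elementary split matroids satisfy the ordered version of White's conjecture.
\end{cor}
\begin{proof}
If $|B\cap H_i|\geq r_i$, then $|B\cap H_j|\leq r-r_i+|H_i\cap H_j|\leq r_j$ for all $j\neq i$. So dropping an inequality either changes nothing or is the relaxation at the stressed subset $H_i$. Dropping all of them leads to a uniform matroid.
\end{proof}

The following example shows that Theorem \ref{thm:main} is not confined to matroids close to uniform ones.

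\begin{ex}
Let $M_0$ be a matroid of rank $r$ on a set $G$ in which all $c$-element sets are independent, where $1\leq c\leq r$. For instance, any loopless matroid will do for $c=1$, and any simple matroid for $c=2$. Let $M$ be obtained by freely adding a set $F$ of at least $r$ new elements. Then $M$ is full at $(F,r-c)$, and it is the relaxation of $N=M^-$ at $F$. We have $N|G=M_0$, and the relaxation adds at least $\binom{|F|}{r}$ bases at once. For $c\geq2$ the set $F$ is not a hyperplane of $N$. If $M_0$ is Larson's matroid and $c=1$, then the modules $D_N\cong D_M$ are nonzero.
\end{ex}

\begin{rem}
The implications in Theorem \ref{thm:free}(2) cannot be reversed in general. Their hypothesis holds whenever $M$ is uniform, so Larson's matroid refutes the converse for the ordered and the strong version. For the weak version the converse is equivalent to the weak conjecture itself, which we do not settle. We were also unable to decide whether Corollary \ref{cor:split} extends to all hyperplane splits of a base polytope into two base polytopes. Our proofs use in an essential way that every set of level zero is a basis.
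\end{rem}

\end{document}
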